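\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\two}{\mathbf{2}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Extension by Conservation beyond Finite Boolean Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rinaldi and Wessel recast Sikorski's extension theorem, for finite discrete Boolean algebras, as a conservation theorem for entailment relations. We prove a formal Nullstellensatz and their conservation theorem for all Boolean algebras, still constructively. Classically, we then determine which distributive lattices admit conservation, for every bound on the number of premises and on the support of the conclusion. For sequents without any bound we give a criterion valid in every variety of algebras.
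\end{abstract}

\maketitle

\section{Introduction}

Sikorski's theorem \cite[\S 33]{sikorski} says that a homomorphism into a complete Boolean algebra extends from a subalgebra to the whole algebra. By work of Balbes \cite{balbes} and of Banaschewski and Bruns \cite{bb}, the complete Boolean algebras are also exactly the injective distributive lattices. These results depend on choice: Sikorski's theorem is strictly stronger than the Boolean prime ideal theorem \cite{bell83}.

Rinaldi and Wessel \cite{rw} found a constructive counterpart for a Boolean algebra $B$ that is finite and has decidable equality. They describe the lattice maps $L\to B$ by an entailment relation on statements $(x,a)$, read as ``$x$ has value $a$''. Their main result is that enlarging $L$ to a lattice $L'$ yields no new entailments between finite sets of statements about $L$. It rests on a formal Nullstellensatz, which locates every inconsistency at an atom of $B$. To our knowledge the result has not since been extended to infinite algebras.

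We remove both hypotheses on $B$. With the axiom of totality read as a possibly infinite disjunction, there is a formal Nullstellensatz for \emph{every} Boolean algebra (Theorem~\ref{thm:nst}), and conservation follows (Theorem~\ref{thm:cons}). The algebra need not be finite, discrete, atomic or complete, and the proof is constructive. In place of atoms we use finite sets of minterms with join $1$. Each such set yields a finite discrete algebra mapping into $B$, to which a derivation can be lifted. For complete $B$ we also treat infinite sets of premises, and this recovers all of Sikorski's theorem (Theorem~\ref{thm:complete}, Corollary~\ref{cor:sik}).

Thus conservation can hold where extension fails. It can also fail where extension holds. Call the set of lattice elements mentioned in a set of statements its \emph{support}. Theorem~\ref{thm:class}, which is classical, determines the distributive lattices $D$ of values for which all inclusions $L\subseteq L'$ are conservative. Its principal cases are these.
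\begin{center}
\begin{tabular}{lll}
premises & support of the conclusion & conservation holds iff $D$ is\\ \hline
finite & finite & Boolean\\
finite or countable & countable & Boolean, with countable separation\\
arbitrary & finite or countable & Boolean and complete\\
finite or arbitrary & of size $\leq\aleph_1$, or arbitrary & Boolean and finite
\end{tabular}
\end{center}
The last line shows that an infinite algebra always requires a bound on the support. In an arbitrary variety, unrestricted conservation amounts to injectivity together with a chain condition (Theorem~\ref{thm:variety}). For modules it amounts to $\Sigma$-injectivity.

The closest earlier work is \cite{rw}, from which we take the axioms, the cut property in Lemma~\ref{lem:collapse}(3), and the test for complements in Lemma~\ref{lem:muinj}. The reading of extension as conservation goes back to point-free treatments of the Hahn--Banach theorem \cite{mp,cc}. Entailment with infinite conclusions is a known variant of Scott's notion \cite{scott}; see \cite{wessel}. Lemma~\ref{lem:onestep} is the lattice form of Sikorski's one-step extension \cite[\S 5]{koppelberg}, which has been studied constructively by Bell \cite{bell97} and, in abstract form, by Schuster and Wessel \cite{sw}. Our counterexamples adapt the familiar device of a consistent theory that makes an uncountable set countable \cite[C1.2.8]{elephant}. For the study of locales through their points in forcing extensions, which underlies Section~\ref{sec:var}, see Bannister \cite{bannister}.

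\subsection*{On method and foundations}
Sections~\ref{sec:er}--\ref{sec:heyting} use intuitionistic logic and no choice, except where classical reasoning is indicated. They can be read in $\mathbf{CZF}$ \cite{ar}, where inductively defined relations and families of subsets may be classes. Sections~\ref{sec:class} and~\ref{sec:var} are in $\mathbf{ZFC}$. A set is \emph{finite} if it can be listed as $\{s_1,\dots,s_n\}$ with $n\geq0$, repetitions allowed. It is \emph{discrete} if its equality is decidable. We write $X\between Y$ if $X\cap Y$ is inhabited, and $X,s$ for $X\cup\{s\}$.

\section{Infinitary entailment relations}\label{sec:er}

Let $S$ be a set of \emph{statements}. An \emph{axiom} is a pair $(U,V)$ of subsets of $S$ with $U$ finite. A set $\mathcal E$ of axioms generates the least relation $\vdash$ between arbitrary subsets of $S$ that is closed under the rules
\[
\frac{X\between Y}{X\vdash Y}\ (\mathrm R)
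\qquad\qquad
\frac{(U,V)\in\mathcal E\qquad U\subseteq X\qquad \forall v\in V\ (X,v\vdash Y)}{X\vdash Y}\ (\mathrm A).
\]
Premises are read conjunctively and conclusions disjunctively. Presentations of this kind, without cut, are familiar from \cite{cssv,rwcut}.

\begin{lem}\label{lem:struct}\leavevmode
\begin{enumerate}
\item Every axiom is an entailment, and $\vdash$ is monotone on both sides.
\item (Cut) If $X\vdash Z$, and $X,z\vdash Y$ for all $z\in Z$, then $X\vdash Y$.
\item Suppose that every axiom has a finite conclusion. Then $X\vdash Y$ if and only if some finite $X_0\subseteq X$ and $Y_0\subseteq Y$ are related by the entailment relation in Scott's sense generated by $\mathcal E$, that is, by its closure under reflexivity, monotonicity and cut on single statements.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An axiom follows by (A) from instances of (R). Monotonicity is an immediate induction.

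(2) Use induction on $X\vdash Z$. If $z\in X\cap Z$, then $X,z$ is $X$. If the last rule is (A) with axiom $(U,V)$, then monotonicity and the induction hypothesis give $X,v\vdash Y$ for all $v\in V$, and (A) applies again.

(3) The ``if'' part follows from (1) and (2). The converse is an induction in which (A), with $V=\{v_1,\dots,v_m\}$, is replaced by $m$ cuts against the axiom $(U,V)$.
\end{proof}

An infinitary relation may be consistent and yet have no models. We therefore also use families of approximate models, like the consistency properties of infinitary logic.

\begin{defi}
A family $\mathcal C$ of subsets of $S$ is \emph{splitting} if, whenever $Z\in\mathcal C$ and $(U,V)$ is an axiom with $U\subseteq Z$, there is $Z'\in\mathcal C$ with $Z\subseteq Z'$ and $Z'\between V$. A subset $\alpha$ is an \emph{ideal element} if $\{\alpha\}$ is splitting.
\end{defi}

\begin{lem}\label{lem:sound}
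Let $\mathcal C$ be splitting. If $X\vdash Y$ and $X\subseteq Z\in\mathcal C$, then $Z'\between Y$ for some $Z'\in\mathcal C$ with $Z\subseteq Z'$. In particular, every ideal element containing $X$ meets $Y$.
\end{lem}

\begin{proof}
Use induction on $X\vdash Y$, for all $Z$ at once. For (R), take $Z'=Z$. For (A), enlarge $Z$ within $\mathcal C$ so that it contains some $v\in V$, and apply the induction hypothesis to $X,v\vdash Y$.
\end{proof}

\section{Sikorski without atoms}

\subsection{On lattices and minterms}

Lattices are bounded and distributive. Sublattices and lattice maps respect $0$ and $1$. Every lattice satisfies
\begin{equation}\label{eq:cut}
u\wedge x\leq v\quad\text{and}\quad u\leq v\vee x\qquad\text{imply}\qquad u\leq v.
\end{equation}

Let $B$ be a Boolean algebra, $\mathbf a=(a_1,\dots,a_n)\in B^n$, and $\two=\{0,1\}$. Each $\eps\in\two^n$ determines a \emph{minterm}
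\[
\mathbf a^\eps=\bigwedge_{\eps_i=1}a_i\ \wedge\bigwedge_{\eps_i=0}-a_i .
\]
Minterms with different indices are disjoint. A finite subset $E$ of $\two^n$ is a \emph{cover} for $\mathbf a$ if $\bigvee_{\eps\in E}\mathbf a^\eps=1$. For instance, $\two^n$ is a cover. If $E$ is a cover, then $\two^E$ is a finite discrete Boolean algebra, and
\begin{equation}\label{eq:h}
h:\two^E\to B,\qquad h(c)=\bigvee_{c(\eps)=1}\mathbf a^\eps
\end{equation}
is a lattice map. It sends the projection $c_i:\eps\mapsto\eps_i$ to $\bigvee_{\eps\in E}(a_i\wedge\mathbf a^\eps)=a_i$. None of this requires us to decide which minterms are zero.

\subsection{Entailments for maps with arbitrary values}

Let $L$ and $D$ be lattices. On $L\times D$ we generate $\vdash$ by the axioms
\begin{align*}
(x,a),(x,b)&\vdash\{(x,a)\}\cap\{(x,b)\}\tag{s}\\
(x,a),(y,b)&\vdash(x\wedge y,a\wedge b)\tag{$\wedge$}\\
(x,a),(y,b)&\vdash(x\vee y,a\vee b)\tag{$\vee$}\\
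&\vdash(0,0)\tag{$\bot$}\\
&\vdash(1,1)\tag{$\top$}\\
&\vdash\{(x,a):a\in D\}.\tag{t}
\end{align*}
The conclusion of (s) is inhabited exactly when $a=b$. Hence the ideal elements are the lattice maps $L\to D$, which we identify with their graphs. If $D$ is discrete, every instance of (s) is either trivial or has empty conclusion. So by Lemma~\ref{lem:struct}(3), for finite discrete $D$ and finite sequents, $\vdash$ is the relation of \cite{rw}.

For $Z\subseteq L\times D$, the \emph{support} $\supp Z$ is the projection of $Z$ to $L$, and $\gen Z$ is the sublattice of $L\times D$ generated by $Z$. We call $Z$ \emph{admissible} if $\gen Z$ is single-valued, so that it is a lattice map on a sublattice of $L$. A set is admissible if and only if its finite subsets are. Admissibility does not change when $L$ is enlarged.

The first lemma lets us assume an equation between values without deciding it.

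\begin{lem}\label{lem:equate}
We have $Z\vdash s$ for every $s\in\gen Z$. If $(x,a),(x,b)\in\gen Z$, and if $a=b$ implies $Z\vdash Y$, then $Z\vdash Y$. Classically, therefore, an inadmissible set entails every $Y$.
\end{lem}

\begin{proof}
The first claim follows by cut from the axioms for the operations, by induction on the generation of $s$. For the second, it then suffices to prove $Z,(x,a),(x,b)\vdash Y$. Apply (A) with the axiom (s). Any element of its conclusion witnesses $a=b$, which gives $Z\vdash Y$, and the required premise follows by monotonicity.
\end{proof}

Call a family $\mathcal A$ of admissible sets \emph{extensible} if for all $Z\in\mathcal A$ and $y\in L$ there is $Z'\in\mathcal A$ with $Z\subseteq Z'$ and $y\in\supp\gen{Z'}$.

\begin{lem}\label{lem:ext}
Let $\mathcal A$ be extensible, $Z\in\mathcal A$, and $Z\vdash Y$. Then $\gen{Z'}\between Y$ for some $Z'\in\mathcal A$ containing $Z$. If moreover $\supp Y\subseteq\supp Z$, then $Z\between Y$.
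\end{lem}

\begin{proof}
The sets $\gen{Z'}$ with $Z\subseteq Z'\in\mathcal A$ form a splitting family. Indeed, extensibility deals with (t), and a single-valued sublattice satisfies the other axioms. So Lemma~\ref{lem:sound} gives $(x,a)\in\gen{Z'}\cap Y$. If $(x,b)\in Z$ for some $b$, then $a=b$, because $Z'$ is admissible.
\end{proof}

\subsection{A formal Nullstellensatz for all Boolean algebras}

Let $E$ be a finite discrete set and $W$ a finite subset of $L\times\two^E$. We say that $W$ \emph{collapses at} $\eps\in E$ if
\[
\bigwedge\{x:(x,c)\in W,\ c(\eps)=1\}\ \leq\ \bigvee\{x:(x,c)\in W,\ c(\eps)=0\},
\]
and that $W$ \emph{collapses} if it does so at some $\eps$. Part (3) of the next lemma is from \cite[\S 3.3]{rw}. We include a short diagonal proof.

\begin{lem}\label{lem:collapse}\leavevmode
\begin{enumerate}
\item A finite superset of a collapsing set collapses.
\item Each of the following sets collapses:
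\begin{itemize}
\item $\{(x,c),(x,d)\}$ with $c\neq d$;
\item $\{(x,c),(y,d),(x\circ y,e)\}$ with $\circ\in\{\wedge,\vee\}$ and $e\neq c\circ d$;
\item $\{(0,e)\}$ with $e\neq0$, and $\{(1,e)\}$ with $e\neq1$.
\end{itemize}
\item If $W,(x,c)$ collapses for every $c\in\two^E$, then $W$ collapses.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), take $\eps$ at which the two functions said to be different disagree. Consider $\circ=\wedge$. If $e(\eps)=0$, then $c(\eps)=d(\eps)=1$, and the inequality is $x\wedge y\leq x\wedge y$. If $e(\eps)=1$, then $c(\eps)=0$ or $d(\eps)=0$, and it follows from $x\wedge y\leq x$ or $x\wedge y\leq y$. The case $\circ=\vee$ is dual, and the others are immediate.

For (3), choose for each of the finitely many $c$ an index $\eps_c$ at which $W,(x,c)$ collapses. Define $d\in\two^E$ by the decidable condition
\[
d(\eps)=0\quad\text{if and only if}\quad\text{there is $c$ with $\eps_c=\eps$ and $c(\eps)=1$}.
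\]
Put $\eps=\eps_d$. If $d(\eps)=1$, then $c=d$ would witness $d(\eps)=0$. So $d(\eps)=0$, and there is $c$ with $\eps_c=\eps$ and $c(\eps)=1$. The collapses of $W,(x,c)$ and $W,(x,d)$ at $\eps$ are the two hypotheses of \eqref{eq:cut}. Hence $W$ collapses at $\eps$.
\end{proof}

\begin{thm}[Formal Nullstellensatz]\label{thm:nst}
Let $L$ be a lattice and $B$ any Boolean algebra. Let $x_1,\dots,x_n\in L$ and $k\leq n$, and let
\[
X=\{(x_1,a_1),\dots,(x_k,a_k)\}\subseteq L\times B,\qquad Y\subseteq\{x_1,\dots,x_n\}\times B.
\]
The following are equivalent.
\begin{enumerate}
\item $X\vdash Y$.
\item For all $a_{k+1},\dots,a_n\in B$ and every cover $E$ for $\mathbf a=(a_1,\dots,a_n)$, either $(x_i,a_i)\in Y$ for some $i\leq n$, or there is $\eps\in E$ with
\[
\bigwedge_{\eps_i=1}x_i\ \leq\ \bigvee_{\eps_i=0}x_i.\tag{$\ast_\eps$}
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). After applying (t) to $x_{k+1},\dots,x_n$, it remains to show that $Z=\{(x_i,a_i):i\leq n\}$ entails $Y$, for arbitrary $a_{k+1},\dots,a_n$. We show by induction on the size of $E$ that $Z\vdash Y$ whenever $E$ is a cover for $\mathbf a$. This suffices, as $\two^n$ is a cover.

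Apply (2) to $E$. In the first alternative, (R) applies. In the second, we have $\eps\in E$ with $(\ast_\eps)$. Consider the elements
\[
(u,p)=\bigwedge_{\eps_i=1}(x_i,a_i),\qquad (v,q)=\bigvee_{\eps_i=0}(x_i,a_i)
\]
of $\gen Z$. Their meet is $(u,p\wedge q)$, since $u\leq v$. By Lemma~\ref{lem:equate} we may assume $p=p\wedge q$. Then $\mathbf a^\eps=p\wedge-q=0$, so $E\setminus\{\eps\}$ is a smaller cover, and the induction hypothesis applies.

Now assume (1), and fix $a_{k+1},\dots,a_n$ and a cover $E$. Let $h$ and $c_i$ be as in \eqref{eq:h}, and put $W_0=\{(x_i,c_i):i\leq n\}$. For finite $W\subseteq L\times\two^E$, write $hW=\{(x,h(c)):(x,c)\in W\}$. Call $W$ \emph{good} if $W$ collapses or $(x_i,a_i)\in Y$ for some $i$. We have to prove that $W_0$ is good. Since $\two^E$ is finite, Lemma~\ref{lem:collapse}(3) gives:
\begin{equation}\label{eq:good}
\text{if $W,(x,c)$ is good for every $c\in\two^E$, then $W$ is good.}
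\end{equation}
As $X\subseteq hW_0$, it is enough to prove the following claim: \emph{if $Z\vdash Y$, then every finite $W\supseteq W_0$ with $Z\subseteq hW$ is good.} We use induction on $Z\vdash Y$.

\emph{Rule} (R). There is $(x,c)\in W$ with $(x,h(c))\in Y$, and then $x=x_i$ for some $i$. If $c=c_i$, then $(x_i,a_i)\in Y$. If $c\neq c_i$, then $W$ collapses, since it also contains $(x_i,c_i)$.

\emph{Axiom} (s). There are $(x,c),(x,d)\in W$ with $h(c)=a$ and $h(d)=b$. If $c\neq d$, then $W$ collapses. If $c=d$, then $a=b$, so $Z,(x,a)\vdash Y$ is a premise of the rule. The induction hypothesis applies to it with the same $W$.

\emph{Axioms} $(\wedge)$ \emph{and} $(\vee)$. Let $\circ$ be the operation concerned. There are $(x,c),(y,d)\in W$ with $h(c)=a$ and $h(d)=b$. For $e=c\circ d$, the set $W,(x\circ y,e)$ is good by the induction hypothesis, since $h(e)=a\circ b$. For every other $e$ it collapses by Lemma~\ref{lem:collapse}(2). So $W$ is good by \eqref{eq:good}. The axioms $(\bot)$ and $(\top)$ are treated in the same way, using $h(0)=0$ and $h(1)=1$.

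\emph{Axiom} (t) \emph{for $x$}. For every $c$, the sequent $Z,(x,h(c))\vdash Y$ is among the premises. Hence every $W,(x,c)$ is good, and \eqref{eq:good} applies.
\end{proof}

\begin{cor}[Weak Nullstellensatz]\label{cor:weak}
Let $B$ be discrete. Then $\{(x_i,a_i):i\leq n\}\vdash\emptyset$ if and only if $(\ast_\eps)$ holds for some $\eps$ with $\mathbf a^\eps\neq0$.
\end{cor}

\begin{proof}
The set $\{\eps:\mathbf a^\eps\neq0\}$ is the least cover for $\mathbf a$.
\end{proof}

\begin{rem}
If $B$ is also finite, a minterm is non-zero exactly when it lies above an atom, and we recover the weak Nullstellensatz of \cite{rw}. Without discreteness the criterion of Corollary~\ref{cor:weak} is not available. If $0\neq1$ in $B$, then $(0,a),(0,-a)\vdash\emptyset$ for every $a$, while a non-zero minterm would tell us that $a\neq0$ or $a\neq1$. For algebras of $\neg\neg$-stable truth values this is the weak law of excluded middle.
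\end{rem}

\subsection{Conservation and extension}

From now on $L$ is a sublattice of $L'$, and $\vdash$, $\vdash'$ are the corresponding relations for a common lattice of values. Every axiom of $\vdash$ is an axiom of $\vdash'$, so $X\vdash Y$ implies $X\vdash'Y$.

\begin{thm}[Conservation]\label{thm:cons}
Let $B$ be any Boolean algebra. Let $X\subseteq L\times B$ be finite, and let $Y\subseteq F\times B$ for a finite $F\subseteq L$. If $X\vdash'Y$, then $X\vdash Y$.
\end{thm}

\begin{proof}
List the statements of $X$, and then the elements of $F$, as in Theorem~\ref{thm:nst}. Condition (2) has the same meaning in $L$ as in $L'$.
\end{proof}

Theorem~\ref{thm:cons} can replace an appeal to Sikorski's theorem even if no extension exists. We illustrate this with a known amalgamation property.

\begin{exa}
Let $f:L\to B$ be a lattice map, and let $P$ be the pushout of $f$ and $L\subseteq L'$. We claim that $B\to P$ is injective. An extension of $f$ to $L'$ would show this by providing a retraction.

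Suppose instead only that $c,d\in B$ become equal in $P$. An equational proof of this uses relations of $B$, finitely many relations of $L'$, and the equations $x=f(x)$ for the pairs in a finite set $X\subseteq f$. Put $Y=\{(1,1):c=d\}$. To derive $X\vdash'Y$, assign values by (t) to the elements of $L'$ that occur in the proof. By Lemma~\ref{lem:equate} we may assume that these values satisfy the finitely many relations and equations used. The proof can then be read in $B$, so $c=d$, and $(\top)$ finishes the derivation. Conservation gives $X\vdash Y$. Thus the ideal element $f$ meets $Y$, which means that $c=d$.
\end{exa}

Completeness enters with infinite sets of premises. For subsets $P,Q$ of $B$, we write $P\leq Q$ if $p\leq q$ for all $p\in P$ and $q\in Q$.

\begin{lem}\label{lem:onestep}
Let $f$ be a lattice map from a sublattice $M$ of $L$ to a Boolean algebra $B$, and let $y\in L$. With $u,v$ ranging over $M$, put
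\[
P=\{fu\wedge-fv:u\leq v\vee y\},\qquad Q=\{-fu\vee fv:u\wedge y\leq v\}.
\]
Then $P\leq Q$, and $f,(y,b)$ is admissible whenever $P\leq b\leq Q$.
\end{lem}

\begin{proof}
If $u\leq v\vee y$ and $u'\wedge y\leq v'$, then $u\wedge u'\leq v\vee v'$ by \eqref{eq:cut}. Applying $f$ gives $fu\wedge-fv\leq-fu'\vee fv'$. So $P\leq Q$.

Let $P\leq b\leq Q$. By distributivity, any two elements of $\gen{f,(y,b)}$ can be written as
\begin{align*}
(x,a)&=\bigl(u\vee(u'\wedge y),\ fu\vee(fu'\wedge b)\bigr),\\
(x',a')&=\bigl(v\wedge(v'\vee y),\ fv\wedge(fv'\vee b)\bigr)
\end{align*}
with $u,u',v,v'\in M$. If $x\leq x'$, then $u\leq v$, $u\leq v'\vee y$ and $u'\wedge y\leq v$. Hence $fu\leq fv$, $fu\leq fv'\vee b$ and $fu'\wedge b\leq fv$, and these give $a\leq a'$. By symmetry, $x=x'$ implies $a=a'$.
\end{proof}

\begin{thm}\label{thm:complete}
Let $B$ be a complete Boolean algebra, and let $X,Y\subseteq L\times B$ be arbitrary. If $X\vdash'Y$, then every lattice map $f:L\to B$ containing $X$ meets $Y$.
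\end{thm}

\begin{proof}
The admissible subsets of $L'\times B$ form an extensible family, by Lemma~\ref{lem:onestep} with $b=\bigvee P$. As $f\vdash'Y$ and $\supp Y\subseteq\supp f$, Lemma~\ref{lem:ext} gives $f\between Y$.
\end{proof}

One application of a maximality principle now returns the classical theorem.

\begin{cor}[Sikorski's theorem, $\mathbf{ZFC}$]\label{cor:sik}
If $B$ is a complete Boolean algebra, every lattice map $f:L\to B$ extends to $L'$.
\end{cor}

\begin{proof}
Call $Z$ consistent if $Z\nvdash'\emptyset$. Then $f$ is consistent by Theorem~\ref{thm:complete}. By Lemmas~\ref{lem:equate}, \ref{lem:ext} and~\ref{lem:onestep}, the consistent sets are the admissible ones, so consistency has finite character. The Teichm\"uller--Tukey lemma gives a maximal consistent set containing $f$, and by (A) this is an ideal element.
\end{proof}

\section{Notes on Heyting algebras}\label{sec:heyting}

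The conservation theorem for Heyting algebras in \cite[\S 4]{rw} also holds without restriction on $B$. Let $L$ be a Heyting algebra, and add the axioms
\[
(x,a),(y,b)\vdash(x\to y,\,-a\vee b).
\]

\begin{thm}
For this relation and any Boolean algebra $B$, Theorem~\ref{thm:nst} holds with $(\ast_\eps)$ replaced by
\[
\bigwedge_{\eps_i=1}x_i\ \wedge\bigwedge_{\eps_i=0}\neg x_i=0 .
\]
Consequently Theorem~\ref{thm:cons} holds for inclusions of Heyting algebras.
\end{thm}

\begin{proof}
Let $\gen Z$ now be the Heyting subalgebra generated by $Z$. Lemma~\ref{lem:equate} keeps its proof. If the displayed equation holds, then $(0,\mathbf a^\eps)$ and $(0,0)$ lie in $\gen Z$, so we may again assume $\mathbf a^\eps=0$. This gives the implication from (2) to (1).

For the converse, write $x^1=x$ and $x^0=\neg x$. Say that $W$ collapses at $\eps$ if $\bigwedge_{(x,c)\in W}x^{c(\eps)}=0$. The map $h$ preserves implication, so only Lemma~\ref{lem:collapse} needs checking, with $\to$ among the operations. Part (2) reduces to
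\[
x^i\wedge y^j\wedge(x\circ y)^l=0\qquad\text{for $i,j,l\in\two$ with $l\neq i\circ j$.}
\]
This is true in Boolean algebras. It is therefore true in $L$, because $\neg\neg$ is a Heyting homomorphism onto the Boolean algebra of regular elements and sends only $0$ to $0$. Part (3) keeps its proof, with \eqref{eq:cut} replaced by the fact that $u\wedge x=0$ and $u\wedge\neg x=0$ imply $u\leq\neg x\wedge\neg\neg x=0$.
\end{proof}

\section{From conservation to completeness and finiteness}\label{sec:class}

We now work in $\mathbf{ZFC}$. Each of $\kappa,\lambda,\mu$ is an infinite cardinal or the symbol $\infty$, which exceeds all cardinals.

\begin{defi}
Let $D$ be a lattice.
\begin{enumerate}
\item $D$ is \emph{$(\kappa,\lambda)$-conservative} if $X\vdash'Y$ implies $X\vdash Y$, for all $L\subseteq L'$ and all $X,Y\subseteq L\times D$ with $|X|<\kappa$ and $|\supp Y|<\lambda$.
\item $D$ is \emph{$\mu$-injective} if for every lattice $L$, every admissible $Z\subseteq L\times D$ with $|Z|<\mu$, and every $y\in L$, there is $b\in D$ such that $Z,(y,b)$ is admissible.
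\item $D$ has \emph{$\mu$-separation} if for all subsets $P\leq Q$ of size less than $\mu$ there is $b$ with $P\leq b\leq Q$.
\end{enumerate}
\end{defi}

Every lattice has $\aleph_0$-separation. \emph{Countable separation} is $\aleph_1$-separation, and $\infty$-separation is completeness. By Zorn's lemma, $\infty$-injectivity is injectivity.

\begin{prop}\label{prop:consinj}
Let $\mu=\max(\kappa,\lambda)$. If $D$ is $(\kappa,\lambda)$-conservative, then $D$ is $\mu$-injective. The converse holds if $\lambda\leq\aleph_1$.
\end{prop}

\begin{proof}
Suppose that $Z\subseteq L'\times D$ and $y\in L'$ violate $\mu$-injectivity. Then $f=\gen Z$ is a lattice map on a sublattice $L$ of $L'$. If $|Z|<\kappa$, conservation fails: we have $Z\vdash'\emptyset$ by (t) and Lemma~\ref{lem:equate}, while the ideal element $f$ shows $Z\nvdash\emptyset$. If $|Z|<\lambda$, put
\[
Y=\{(x,a):x\in\supp Z,\ a\neq f(x)\}.
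\]
Again $f$ shows $\emptyset\nvdash Y$. To derive $\emptyset\vdash'Y$, apply (t) to $y$. For each value $b$ there is a finite $Z_b\subseteq Z$ such that $Z_b,(y,b)$ is inadmissible. Apply (t) to the elements of $\supp Z_b$. Each resulting set of premises meets $Y$ or contains $Z_b,(y,b)$, and so entails $Y$.

Conversely, let $D$ be $\mu$-injective and $\lambda\leq\aleph_1$. Suppose that $X\nvdash Y$, where $|X|<\kappa$ and $|\supp Y|<\lambda$. List $\supp Y$ as a finite or infinite sequence $x_0,x_1,\dots$. By (t) we can choose $a_0,a_1,\dots$ in turn so that none of the sets $X\cup\{(x_i,a_i):i<n\}$ entails $Y$. These sets are admissible and disjoint from $Y$. So is their union $Z$, and $|Z|<\mu$. The admissible subsets of $L'\times D$ of size less than $\mu$ form an extensible family. Since $\supp Y\subseteq\supp Z$, Lemma~\ref{lem:ext} gives $Z\nvdash'Y$. Hence $X\nvdash'Y$.
\end{proof}

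\begin{lem}\label{lem:muinj}
A lattice $D$ is $\mu$-injective if and only if it is Boolean and has $\mu$-separation.
\end{lem}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:onestep}, applied to $f=\gen Z$. Here $|f|<\mu$ even if $\mu=\aleph_0$, because finitely generated distributive lattices are finite.

Let $D$ be $\mu$-injective. Given $d\in D$, let $L$ be the Boolean algebra with two atoms $x,y$. The set $\{(x,d)\}$ is admissible, and an admissible value for $y$ is a complement of $d$. Given $P\leq Q$ of size less than $\mu$, let $L$ be the lattice of ideals of $D$, let $Z=\{({\downarrow}a,a):a\in P\cup Q\}$, and let $y$ be the ideal generated by $P$. Then $Z$ is admissible, and an admissible value for $y$ lies between $P$ and $Q$.
\end{proof}

With uncountable supports, injectivity no longer suffices. In the next proof a value of $y$ codes countably many binary sequences. The conclusion $Y$ is chosen so that it could fail only if these included all members of a given uncountable set.

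\begin{prop}\label{prop:counter}
For every infinite Boolean algebra $B$ there are lattices $L\subseteq L'$ of size $\aleph_1$ and a set $Y\subseteq L\times B$ such that $\emptyset\vdash'Y$ and $\emptyset\nvdash Y$.
\end{prop}

\begin{proof}
An infinite Boolean algebra has infinitely many pairwise disjoint non-zero elements \cite[\S 3]{koppelberg}. Choose such elements $d_n$ and $e_{nm}$, for $n,m\in\mathbb N$. Write $1\cdot e=e$ and $0\cdot e=0$. Fix $R\subseteq\two^{\mathbb N}$ of size $\aleph_1$.

Let $L'$ be the free distributive lattice on generators $y$, $u_{nm}$ and $z_r$ $(r\in R)$. Put $x_{nm}=y\wedge u_{nm}$, and let $L$ be generated by the $u_{nm}$, $x_{nm}$ and $z_r$. Let $Y$ consist of all statements
\begin{enumerate}
\item[(i)] $(u_{nm},a)$ with $a\neq e_{nm}$;
\item[(ii)] $(z_r,a)$ with $a\notin\{d_n:n\in\mathbb N\}$;
\item[(iii)] $(z_r\vee x_{nm},\,d_n\vee c)$ with $c\leq e_{nm}$ and $c\neq r(m)\cdot e_{nm}$.
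\end{enumerate}

To derive $\emptyset\vdash'Y$, apply (t) to $y$, and let $b$ be the value. For each $n$, at most one $r$ satisfies $b\wedge e_{nm}=r(m)\cdot e_{nm}$ for all $m$. As $R$ is uncountable, some $r\in R$ does so for no $n$. Apply (t) to this $z_r$. By (ii) we need only consider a value $d_n$. Take $m$ with $b\wedge e_{nm}\neq r(m)\cdot e_{nm}$, and apply (t) to $u_{nm}$. By (i) we need only consider the value $e_{nm}$. Now
\[
(y,b),(z_r,d_n),(u_{nm},e_{nm})\ \vdash'\ \bigl(z_r\vee x_{nm},\ d_n\vee(b\wedge e_{nm})\bigr),
\]
and this statement is of type (iii).

To see that $\emptyset\nvdash Y$, let $s=(r_0,\dots,r_{k-1})$ range over the finite sequences of distinct members of $R$, and put
\[
Z_s=\bigl\{(z_{r_n},d_n),\ (u_{nm},e_{nm}),\ (x_{nm},r_n(m)\cdot e_{nm})\ :\ n<k,\ m\in\mathbb N\bigr\}.
\]
A finite subset of $Z_s$ involves only indices $m$ below some $M$. It is then contained in any lattice map $L'\to B$ with
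\[
z_{r_n}\mapsto d_n,\qquad u_{nm}\mapsto e_{nm},\qquad y\mapsto\bigvee_{n<k,\ m<M}r_n(m)\cdot e_{nm},
\]
and such a map exists by freeness. Thus $Z_s$ is admissible. By prolonging $s$ we can bring any finitely many generators of $L$ into $\supp Z_s$. So the $Z_s$ form an extensible family over $L$, and it contains $\emptyset$.

By Lemma~\ref{lem:ext} it remains to show that no statement of $Y$ lies in any $\gen{Z_s}$. We may prolong $s$ so that the generators named in the statement belong to $\supp Z_s$. Single-valuedness then excludes types (i) and (ii). For type (iii), with $r=r_j$, it would give
\[
d_n\vee c=d_j\vee r_n(m)\cdot e_{nm}.
\]
Meeting with $d_n$ yields $j=n$. Meeting with $e_{nm}$ then yields $c=r(m)\cdot e_{nm}$, contrary to (iii).
\end{proof}

\begin{thm}[$\mathbf{ZFC}$]\label{thm:class}
Let $D$ be a distributive lattice.
\begin{enumerate}
\item For $\lambda\leq\aleph_1$, $D$ is $(\kappa,\lambda)$-conservative if and only if it is a Boolean algebra with $\max(\kappa,\lambda)$-separation.
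\item For $\lambda>\aleph_1$, $D$ is $(\kappa,\lambda)$-conservative if and only if it is a finite Boolean algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:consinj} and Lemma~\ref{lem:muinj} give (1). In (2) they show that a conservative $D$ is Boolean, and it is finite by Proposition~\ref{prop:counter}. Conversely, for a finite Boolean algebra, Lemma~\ref{lem:struct}(3) reduces every entailment to one between finite sets, and Theorem~\ref{thm:cons} applies.
\end{proof}

The four classes in the table of the introduction are distinct. They are separated by the algebra of finite and cofinite subsets of $\mathbb N$, by $\mathcal P(\mathbb N)/\mathrm{fin}$, and by $\mathcal P(\mathbb N)$.

\section{Notes on other varieties}\label{sec:var}

Let $\mathcal V$ be any variety of algebras with finitary operations, and let $D\in\mathcal V$ be non-empty. For tuples of equal length, write $[\mathbf x,\mathbf a]$ for the set of pairs $(x_i,a_i)$. For $A\in\mathcal V$, generate $\vdash$ on $A\times D$ by (s), (t), and the axioms $[\mathbf x,\mathbf a]\vdash(o(\mathbf x),o(\mathbf a))$ for all operations $o$. Lemmas~\ref{lem:equate} and~\ref{lem:ext} and Proposition~\ref{prop:consinj} use nothing specific to lattices, and they hold in $\mathcal V$ with the same proofs. This settles conservation for conclusions of countable support.

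We now drop all restrictions, and also admit disjunctions of finite conjunctions as conclusions. For a set $\mathcal Y$ of finite sets of statements, define $X\vdash\mathcal Y$ as before, with the premise of (R) replaced by ``$X$ includes a member of $\mathcal Y$''. Lemma~\ref{lem:sound}, the last assertion of Lemma~\ref{lem:equate} and the first assertion of Lemma~\ref{lem:ext} persist with this change. Call $D$ \emph{fully conservative} if $X\vdash'\mathcal Y$ implies $X\vdash\mathcal Y$, for all $A\subseteq A'$ in $\mathcal V$ and all $X,\mathcal Y$ over $A\times D$.

A \emph{system} $\Gamma(v,\mathbf u)$ is a finite conjunction of equations. For a tuple $\mathbf a$ in $D$, its \emph{solution set} is $\Gamma(D,\mathbf a)=\{b\in D:\Gamma(b,\mathbf a)\}$. We need the well-known fact that injective algebras are equationally compact.

\begin{lem}\label{lem:compact}
If $D$ is injective, every family of solution sets with the finite intersection property has a common element.
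\end{lem}

\begin{proof}
By the compactness theorem, the systems have a common solution in an extension of $D$ in $\mathcal V$. This extension retracts onto $D$.
\end{proof}

\begin{defi}
An \emph{evading tree} in $D$ consists of a finitely branching rooted tree of height $\omega$ without leaves, a system $\Gamma_n(v,\mathbf u_n)$ for each level $n$, and a non-empty solution set $C_t=\Gamma_n(D,\mathbf a_t)$ for each node $t$ of level $n$. For every $t$, the sets attached to the children of $t$ must be subsets of $C_t$ with empty intersection.
\end{defi}

\begin{thm}[$\mathbf{ZFC}$]\label{thm:variety}
The algebra $D$ is fully conservative if and only if it is injective in $\mathcal V$ and has no evading tree.
\end{thm}

\begin{proof}
A fully conservative algebra is injective by Proposition~\ref{prop:consinj}. So we assume throughout that $D$ is injective.

\emph{An evading tree refutes conservation.} Given such a tree, $D$ is infinite, since a minimal $C_t$ would equal the sets of all its children. Choose distinct $d_0,d_1,\ldots\in D$. Present $A'$ in $\mathcal V$ by generators $y$, $z_b$ $(b\in D)$ and disjoint tuples $\mathbf u_n$, with relations $\Gamma_n(y,\mathbf u_n)$ for all $n$. Let $A$ be generated by the $z_b$ and the $\mathbf u_n$. Let $\mathcal Y$ consist of the sets
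\[
\{(z_b,a)\}\ \text{ with }a\notin\{d_n:n\in\mathbb N\},\qquad
\{(z_b,d_n)\}\cup[\mathbf u_n,\mathbf a]\ \text{ with }b\in\Gamma_n(D,\mathbf a).
\]
To derive $\emptyset\vdash'\mathcal Y$, use (t) to give $y$ a value $b$. Then give $z_b$ a value, which we may take to be some $d_n$, and give $\mathbf u_n$ values $\mathbf a$. If $b\in\Gamma_n(D,\mathbf a)$, then (R) applies. Otherwise the premises are inadmissible.

Now let $t$ be a node, with path $t_0,\dots,t_k=t$ from the root. Let $\pi$ be a finite partial function from $D$ to $\{0,\dots,k\}$ such that $b\notin C_{t_{\pi(b)}}$ on its domain. Put
\[
Z_{t,\pi}=\bigcup_{n\leq k}[\mathbf u_n,\mathbf a_{t_n}]\ \cup\ \{(z_b,d_{\pi(b)}):b\in\operatorname{dom}\pi\}.
\]
By Lemma~\ref{lem:compact}, the sets along an infinite branch through $t$ have a common element. Sending $y$ to it, and the $\mathbf u_n$ to the parameters on the branch, extends $Z_{t,\pi}$ to a homomorphism on $A'$. So $Z_{t,\pi}$ is admissible. Any $b$ can be added to the domain of $\pi$ by passing to a child whose set omits $b$. Hence the $Z_{t,\pi}$ form an extensible family over $A$.

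Suppose that $\gen{Z_{t,\pi}}$ includes a member of $\mathcal Y$. After extending $(t,\pi)$, the generators named in this member lie in $\supp Z_{t,\pi}$. It is then of the second kind, with $n=\pi(b)$ and $\mathbf a=\mathbf a_{t_n}$. This contradicts $b\notin C_{t_n}$. So $\emptyset\nvdash\mathcal Y$ by Lemma~\ref{lem:ext}.

\emph{A failure of conservation yields an evading tree.} Let $X\vdash'\mathcal Y$ and $X\nvdash\mathcal Y$. Force with the finite sets $W\subseteq A\times D$ such that $X\cup W\nvdash\mathcal Y$, ordered by reverse inclusion. If $G$ is generic, then rule (A) and density show that $f=X\cup\bigcup G$ is a homomorphism $A\to D$. It includes no member of $\mathcal Y$, since these are finite. A derivation of $X\vdash'\mathcal Y$ remains one in the generic extension, so there $f$ does not extend to $A'$.

Well-order $A'\setminus A$ in the ground model. In the extension, add admissible values to $f$ along this order until that becomes impossible. We obtain $F\subseteq A'$ and $y\in A'$ in the ground model, a name $\dot g$, and a condition $p$ which forces that $\dot g:F\to D$ is admissible and that $\dot g,(y,b)$ is admissible for no $b$.

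A \emph{constraint} is a pair $\sigma=(\Gamma,\mathbf x)$, with $\mathbf x$ in $F$, such that $\Gamma(y,\mathbf x)$ holds in $A'$. Finitely many constraints can be conjoined. Let $\dot C_\sigma$ name $\Gamma(D,\dot g\mathbf x)$. Then $p$ forces two facts.
\begin{itemize}
\item Each $\dot C_\sigma$ is non-empty. Indeed, the finite admissible set $[\mathbf x,\dot g\mathbf x]$ lies in the ground model, where it extends to $A'$ by injectivity.
\item No $b$ lies in all the $\dot C_\sigma$, since otherwise $\dot g,(y,b)$ would be admissible.
\end{itemize}
For $q\leq p$, consider the solution sets $C$ such that some $q'\leq q$ forces $\dot C_\sigma=C$ for some $\sigma$. By the second fact, every $b\in D$ is omitted by one of them. Lemma~\ref{lem:compact}, applied in the ground model, gives finitely many $q_i\leq q$, constraints $\tau_i$ and sets $C_i$ with
\begin{equation}\label{eq:fork}
q_i\Vdash\dot C_{\tau_i}=C_i\qquad\text{and}\qquad\bigcap_iC_i=\emptyset .
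\end{equation}

We build the tree by levels. Level $n$ has one constraint $\sigma_n=(\Gamma_n,\mathbf x_n)$, and each of its nodes $t$ has a condition $q_t\leq p$ forcing $\dot g\mathbf x_n=\mathbf a_t$. The root has the condition $p$ and the empty system. Given level $n$, apply \eqref{eq:fork} to each $q_t$, and give $t$ one child for each $q_i$. Let $\sigma_{n+1}$ be the conjunction of $\sigma_n$ with all the constraints obtained at this level. Strengthen each $q_i$ so that it decides $\dot g\mathbf x_{n+1}$. The set attached to the corresponding child is non-empty by the first fact, and it is contained in $C_t\cap C_i$. The resulting tree is evading.
\end{proof}

A module is \emph{$\Sigma$-injective} if every direct sum of copies of it is injective.

\begin{cor}[$\mathbf{ZFC}$]
A left module $M$ over a ring $R$ is fully conservative if and only if it is $\Sigma$-injective.
\end{cor}

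\begin{proof}
By Faith's theorem \cite{faith}, an injective $M$ is $\Sigma$-injective if and only if the annihilators in $R$ of subsets of $M$ satisfy the ascending chain condition. Equivalently, the subgroups $M[I]=\{b:Ib=0\}$, for $I\subseteq R$, satisfy the descending chain condition. It suffices to require this for finite $I$, since then every $M[I]$ equals $M[I_0]$ for a finite $I_0\subseteq I$.

The non-empty solution sets of a system are cosets of $M[I]$, where $I$ is the finite set of coefficients of $v$. The levels of an evading tree therefore give a descending chain of such subgroups. It is strict, since otherwise all children of some node would carry the set of their parent. Conversely, let $M[I_0]\supsetneq M[I_1]\supsetneq\cdots$ with all $I_n$ finite. Let $\Gamma_n$ consist of the equations $rv=ru$ for $r\in I_n$. Starting from $M[I_0]$, give each coset of $M[I_n]$ two distinct cosets of $M[I_{n+1}]$ inside it as children. This tree is evading.
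\end{proof}

\section{Conclusion}

For finite sequents, the conservation theorem of Rinaldi and Wessel needs only that the values form a Boolean algebra. Completeness is exactly what allows arbitrary premises, and finiteness is exactly what allows conclusions of uncountable support. For finite lattices of values these three conditions coincide, which is why conservation, complementation and injectivity are equivalent in \cite[\S 5]{rw}.

Our proof for conclusions of countably infinite support is classical, since it builds an infinite sequence of values from the failure of an entailment. We do not know whether this case has a constructive proof.

\begin{thebibliography}{99}

\bibitem{ar} P.~Aczel and M.~Rathjen. Notes on constructive set theory. Report No.~40, Institut Mittag-Leffler, 2000/01.

\bibitem{balbes} R.~Balbes. Projective and injective distributive lattices. \emph{Pacific J. Math.}, 21:405--420, 1967.

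\bibitem{bb} B.~Banaschewski and G.~Bruns. Injective hulls in the category of distributive lattices. \emph{J. Reine Angew. Math.}, 232:102--109, 1968.

\bibitem{bannister} N.~Bannister. Locales as spaces in outer models. arXiv:2411.05967, 2024.

\bibitem{bell83} J.~L. Bell. On the strength of the Sikorski extension theorem for Boolean algebras. \emph{J. Symbolic Logic}, 48:841--846, 1983.

\bibitem{bell97} J.~L. Bell. Zorn's lemma and complete Boolean algebras in intuitionistic type theories. \emph{J. Symbolic Logic}, 62:1265--1279, 1997.

\bibitem{cc} J.~Cederquist and T.~Coquand. Entailment relations and distributive lattices. In \emph{Logic Colloquium '98}, Lecture Notes in Logic 13. A~K Peters, 2000.

\bibitem{cssv} T.~Coquand, G.~Sambin, J.~Smith, and S.~Valentini. Inductively generated formal topologies. \emph{Ann. Pure Appl. Logic}, 124:71--106, 2003.

\bibitem{faith} C.~Faith. Rings with ascending condition on annihilators. \emph{Nagoya Math. J.}, 27:179--191, 1966.

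\bibitem{elephant} P.~T. Johnstone. \emph{Sketches of an Elephant}, volume~2. Oxford University Press, 2002.

\bibitem{koppelberg} S.~Koppelberg. \emph{Handbook of Boolean Algebras}, volume~1. North-Holland, 1989.

\bibitem{mp} C.~J. Mulvey and J.~W. Pelletier. A globalization of the Hahn--Banach theorem. \emph{Adv. Math.}, 89:1--59, 1991.

\bibitem{rw} D.~Rinaldi and D.~Wessel. Extension by conservation. Sikorski's theorem. \emph{Log. Methods Comput. Sci.}, 14(4:8):1--17, 2018. arXiv:1612.07345.

\bibitem{rwcut} D.~Rinaldi and D.~Wessel. Cut elimination for entailment relations. \emph{Arch. Math. Logic}, 58:605--625, 2019.

\bibitem{sw} P.~Schuster and D.~Wessel. A general extension theorem for directed-complete partial orders. \emph{Rep. Math. Logic}, 53:79--96, 2018.

\bibitem{scott} D.~Scott. Completeness and axiomatizability in many-valued logic. In \emph{Proceedings of the Tarski Symposium}, pages 411--435. Amer. Math. Soc., 1974.

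\bibitem{sikorski} R.~Sikorski. \emph{Boolean Algebras}. Springer, third edition, 1969.

\bibitem{wessel} D.~Wessel. Point-free spectra of linear spreads. In \emph{Mathesis Universalis, Computability and Proof}, Synthese Library. Springer, 2019.

\end{thebibliography}

\end{document}
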